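# A first-moment proof of the cutwidth bound for logit dynamics in opinion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraioli, Goldberg and Ventre proved that the logit dynamics of a finite opinion game mixes in time $(1+\beta)\,\mathrm{poly}(n,w_{\max})\,e^{O(\beta\,\mathsf{CW})}$, where $\mathsf{CW}$ is the weighted cutwidth of the social network. Their proof, like its predecessors for the Ising model, uses canonical paths and spectral theory. We give a short self-contained proof that uses neither. We show directly that the expected number of disagreements between the runs started from all ones and from all zeros decreases geometrically. The resulting bound, $\lceil 2n^2e^{2\beta\,\mathsf{CW}}\ln(4n)\rceil$, is stronger than the original one.

## 1. Introduction

### The model

An *opinion game* has players $1,\dots,n$, beliefs $b_i\in[0,1]$, and edge weights $w_{ij}=w_{ji}\ge0$ with $w_{ii}=0$. In a profile $x\in\{0,1\}^n$, player $k$ pays
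$$c_k(x)=(x_k-b_k)^2+\sum_j w_{kj}(x_k-x_j)^2 .$$

Fix $\beta\ge0$. In one step of the *logit dynamics*, a uniformly random player $k$ chooses a new opinion with probability proportional to $e^{-\beta c_k}$. Let $P$ be the transition matrix. Its stationary distribution is
$$\pi(x)\propto e^{-\beta\Phi(x)},\qquad \Phi(x)=\sum_i(x_i-b_i)^2+\sum_{i<j}w_{ij}(x_i-x_j)^2 .$$
Put $d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}$ and $t_{\rm mix}=\min\{t:d(t)\le 1/4\}$.

The *cutwidth* $\mathsf{CW}$ is the minimum, over all numberings of the players, of $\max_k\sum_{i\le k<j}w_{ij}$. We fix an optimal numbering and write
$$K=e^{2\beta\,\mathsf{CW}}.$$

### Previous results

The main mixing theorem of Ferraioli, Goldberg and Ventre [4, Theorem 4.8] states that, for every opinion game and every $\beta$,
$$t_{\rm mix}\le(1+\beta)\cdot\mathrm{poly}(n,w_{\max})\cdot e^{\beta\,\Theta(\mathsf{CW})},$$
where $w_{\max}$ is the largest weight. Explicitly, their proof bounds the relaxation time by $2n^2K$ and deduces
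$$t_{\rm mix}\le 2n^2K\,\bigl(n+2+\beta(n+W)\bigr),\qquad W=\sum_{i<j}w_{ij}. \tag{1}$$

They adapt the canonical-path argument of Berger, Kenyon, Mossel and Peres [2, Proposition 1.1] for the Ising model, which builds on Jerrum and Sinclair [5] and Martinelli [6]. That argument is the simplest earlier proof of a bound of this kind that I know. Auletta et al. [1] use it for graphical coordination games. Mossel and Sly [7] use it for Ising models with arbitrary external fields, with an exponent that also involves the maximum degree.

Chen [3] avoids canonical paths by recursing on separators. His recursion loses a factor at each of $O(\log n)$ levels, so the width appears in the exponent of $n$, and it does not give (1).

### The result

**Theorem 1.** *For every opinion game, every $\beta\ge0$ and every integer $t\ge0$,*
$$d(t)\le n\Bigl(1-\frac1{2n^2K}\Bigr)^t .$$
*In particular,*
$$t_{\rm mix}\le\bigl\lceil 2n^2e^{2\beta\,\mathsf{CW}}\ln(4n)\bigr\rceil .$$

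This implies the theorem of [4], including its explicit form (1). The factor $n+2+\beta(n+W)$ is replaced by $\ln(4n)$, so the prefactor no longer depends on $\beta$ or on the weights.

The main contribution is the proof, which is given in full in Section 2 and quotes no outside result. Section 3 compares it with the earlier proof and credits its ingredients. Section 4 contains complements, including an example showing that the constant $2$ in the exponent is optimal.

## 2. The proof

Order profiles coordinatewise; "increasing" always means weakly increasing. Write $\pi[f]=\sum_x\pi(x)f(x)$.

When player $k$ updates at $x$, she chooses opinion $1$ with probability
$$p_k(x)=\Bigl(1+e^{\beta\,(1-2b_k+\sum_j w_{kj}(1-2x_j))}\Bigr)^{-1},$$
which is increasing in $x$.

Since $\Phi-c_k$ does not depend on $x_k$, this update resamples $x_k$ from $\pi$ conditioned on the other coordinates. Hence $\pi(x)P(x,y)=\pi(y)P(y,x)$, and $P=\frac1n\sum_kP_k$, where $P_kf$ is the conditional expectation of $f$ under $\pi$ given all coordinates except $x_k$.

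**Lemma 2.** *If $\pi[f]=0$ and $g_k=f-P_kf$, then $\pi[|f|]\le 2K\sum_{k=1}^n\pi[|g_k|]$.*

*Proof.* Let $X$ and $Y$ be independent samples from $\pi$, and put
$$Z_k=(Y_1,\dots,Y_k,X_{k+1},\dots,X_n),\qquad 0\le k\le n .$$

Fix $k$ and write a profile as $(u,v)$, where $u$ consists of the first $k$ coordinates. Then $\pi(u,v)=A(u)B(v)C(u,v)$, where the factor $C$ comes from the edges that cross the cut and lies in $[e^{-\beta\,\mathsf{CW}},1]$. Therefore
$$\pi(u,v')\,\pi(u',v)\le K\,\pi(u,v)\,\pi(u',v').$$
Summing over $u'$ and $v'$ gives
$$\Pr[Z_k=z]\le K\pi(z)\quad\text{for every profile } z. \tag{2}$$

The profiles $Z_{k-1}$ and $Z_k$ agree outside coordinate $k$, so $P_kf$ takes the same value at both. Telescoping from $Z_0=X$ to $Z_n=Y$, we get
$$f(X)-f(Y)=\sum_{k=1}^n\bigl(g_k(Z_{k-1})-g_k(Z_k)\bigr). \tag{3}$$
Since $f(Y)$ has mean zero and is independent of $X$, we have $\pi[|f|]\le\mathbb E|f(X)-f(Y)|$. By (3) and (2), this is at most $2K\sum_k\pi[|g_k|]$. ∎

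*Proof of Theorem 1.*

**Coupling.** Run the dynamics from all starting profiles at once. At each step, all runs use the same player $k$ and the same uniform $U\in[0,1]$, and a run at $x$ sets $x_k=1$ exactly when $U\le p_k(x)$. Since $p_k$ is increasing, this preserves the order between runs. In particular, $P$ maps increasing functions to increasing functions.

Every run, including a stationary one, stays between the runs $X_t^-$ and $X_t^+$ started at $\mathbf 0$ and $\mathbf 1$. Let $D_t$ be the expected number of coordinates in which these two runs differ. Then $D_0=n$ and
$$d(t)\le\Pr[X_t^+\ne X_t^-]\le D_t .$$

**The drift of $D_t$.** Put
$$S(x)=\sum_i\bigl(x_i-\tfrac12\bigr),\qquad h_t(x)=\frac{P^t(\mathbf 1,x)-P^t(\mathbf 0,x)}{\pi(x)} .$$
Then $\pi[h_t]=0$ and
$$D_t=\mathbb E\bigl[S(X_t^+)-S(X_t^-)\bigr]=\pi[Sh_t].$$
Reversibility gives $h_{t+1}=Ph_t$. The function $h_0$ is positive at $\mathbf 1$, negative at $\mathbf 0$ and zero elsewhere, so it is increasing. Hence every $h_t$ is increasing.

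Fix $t$ and let $g_k=h_t-P_kh_t$. Since $h_t$ is increasing and $P_k$ averages over the two values of $x_k$, we have $g_k\ge0$ where $x_k=1$ and $g_k\le0$ where $x_k=0$. Also, $g_k$ has conditional mean zero given the other coordinates, so $\pi[(x_i-\frac12)g_k]=0$ for $i\ne k$. These two facts give
$$\pi[|g_k|]=2\pi\bigl[(x_k-\tfrac12)g_k\bigr]=2\pi[Sg_k].$$
Summing over $k$ and using $\sum_kg_k=n(h_t-h_{t+1})$, we obtain the identity
$$\sum_k\pi[|g_k|]=2n\,(D_t-D_{t+1}). \tag{4}$$

**Conclusion.** By the bound $|S|\le n/2$, Lemma 2 and (4),
$$D_t\le\frac n2\,\pi[|h_t|]\le nK\sum_k\pi[|g_k|]=2n^2K\,(D_t-D_{t+1}).$$
Thus $D_{t+1}\le\bigl(1-\frac1{2n^2K}\bigr)D_t$, and the theorem follows. ∎

## 3. Comparison and credit

Apart from an estimate on the edges crossing a cut, the proof in [4] needs five ingredients:

1. The canonical-path theorem, which bounds the spectral gap by the congestion of a family of paths.
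2. An injective encoding of the paths through each transition.
3. A lower bound on the capacity of each transition. To obtain the exponent $2\beta\,\mathsf{CW}$, the encoding is split into cases according to which endpoint is less likely.
4. The theorem from [1] that all eigenvalues of $P$ are nonnegative.
5. The spectral bound on the mixing time in terms of the relaxation time, together with an estimate of $\min_x\pi(x)$.

The proof in [2] has the same structure. It avoids item 4 by working in continuous time, and it avoids the case split at the cost of a degree term in the exponent.

None of the five is used here, for two reasons.

- **Subtracting $P_kf$ in (3)** lets us bound the two ends of each step separately. We need only the law of a single profile $Z_k$, so we never estimate the load or the capacity of a transition.
- **Identity (4)** shows that the sum in Lemma 2 is exactly $2n$ times the progress that the coupling makes in one step. So a first-moment inequality controls the worst-case mixing time directly. There is no passage through variances or eigenvalues, which is also why the factor $\ln(1/\min_x\pi(x))$ disappears.

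In their place we use the standard order-preserving coupling, which is available because the weights in an opinion game are nonnegative.

Several ingredients are borrowed, although all are proved above. Interpolating between two profiles along the cutwidth order, and the product inequality preceding (2), come from the canonical-path proofs [2, 5, 6]. Writing such an interpolation with two independent samples is familiar from proofs of the Efron–Stein inequality. Sandwiching all runs between the two extreme ones is classical; see Propp and Wilson [9]. Peres and Winkler [8, Lemmas 2.1 and 2.3] showed that an update keeps an increasing density increasing and moves the distribution stochastically downward. Identity (4) measures that movement exactly.

To my knowledge, the combination of (4) with Lemma 2, and the bound in Theorem 1, are new.

## 4. Complements

Nothing in this section is needed for Theorem 1.

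### The relaxation time

Theorem 1 also recovers the intermediate spectral estimate of [4], with the same constant. Suppose $Pf=\lambda f$ with $f\neq0$ and $\pi[f]=0$. Then
$$|\lambda|^t\|f\|_\infty=\|P^tf\|_\infty\le2d(t)\|f\|_\infty .$$
Taking $t$-th roots and letting $t\to\infty$ gives $|\lambda|\le1-1/(2n^2K)$. So the relaxation time is at most $2n^2K$.

### The constant in the exponent is optimal

The proof of the lower bound in [4, Theorem 4.12] gives growth of order $e^{\beta\,\mathsf{CW}}$ as $\beta\to\infty$. A standard energy-barrier argument, with suitably chosen beliefs, shows that the exponent in Theorem 1 cannot be lowered.

**Proposition 3.** *For every integer $L\ge1$ there is an opinion game on the path with $n=4L$ vertices and unit weights (so $\mathsf{CW}=1$) such that, for all $\beta\ge n$,*
$$t_{\rm mix}\ge \frac{e^{(2-1/L)\beta}}{12\cdot2^{n}} .$$
*Hence no bound of the form $(1+\beta)F(n,w_{\max})\,e^{c\beta\,\mathsf{CW}}$ with $c<2$ holds for all opinion games.*

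*Proof.* Call the first $L$ and the last $L$ vertices *outer*, and give them belief $\frac12-\frac1{2L}$. Call the other $2L$ vertices *inner*, and give them belief $\frac12+\frac1{2L}$. Then
$$H(x):=\Phi(x)-\Phi(\mathbf 0)=\#\{i:x_i\ne x_{i+1}\}+\frac{\#\{\text{outer ones}\}-\#\{\text{inner ones}\}}{L}.$$
In particular, $\pi(\mathbf 1)=\pi(\mathbf 0)$.

Let $R$ be the set of profiles with no inner one. On $R\setminus\{\mathbf 0\}$ we have $H\ge1$, so
$$\pi(R)\le(1+2^ne^{-\beta})\,\pi(\mathbf 0)\le2\pi(\mathbf 1)\le2\pi(R^c).$$
Thus $\pi(R^c)\ge1/3$.

To leave $R$, the chain must enter the set $M$ of profiles in which exactly one inner vertex holds opinion $1$. On each side of that vertex, either some edge has disagreeing endpoints or all $L$ outer vertices hold opinion $1$. So $H\ge2-1/L$ on $M$. By stationarity, for every $s$,
$$P^s(\mathbf 0,M)\le\frac{\pi(M)}{\pi(\mathbf 0)}\le2^ne^{-(2-1/L)\beta}.$$
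At $t=t_{\rm mix}$, a union bound over $s=1,\dots,t$ gives
$$\tfrac13-\tfrac14\le P^t(\mathbf 0,R^c)\le t\,2^ne^{-(2-1/L)\beta},$$
which is the stated inequality. For the last assertion, choose $L$ with $2-1/L>c$ and let $\beta\to\infty$. ∎
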